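# A short proof of the local time limit theorem for critical branching processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijatović, Povar and Uribe Bravo proved that a critical Galton–Watson process with immigration and its number of visits to zero converge jointly, after scaling, to a self-similar continuous-state branching process with immigration and its local time. We give a short proof under the same hypotheses. We replace the indicator of being at zero by the probability of being at zero $\varepsilon n$ steps later. This probability is an explicit exponential function of the current state, and one application of Doob's inequality bounds the error. The proof also covers arbitrary starting points, identifies the normalising constant, and gives locally uniform $L^2$ convergence.

## 1. The theorem

Let $(X_k)_{k\ge0}$ be a Galton–Watson process with immigration, with offspring generating function $f$ and immigration generating function $g$. This is the Markov chain on $\mathbb N=\{0,1,\dots\}$ with
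$$\mathbb E_x\big[s^{X_1}\big]=f(s)^x g(s).\tag{1}$$
As in [MPU], we assume that $g(0)>0$ and that, for $y\in(0,1)$,
$$f(1-y)=1-y+c\,y^{1+\alpha}\ell(y),\qquad g(1-y)=1-d\,y^{\alpha}\tilde\ell(y).\tag{SL}$$
Here $c,d>0$ and $\alpha\in(0,1]$. The functions $\ell,\tilde\ell$ are positive and slowly varying at $0$, with $\tilde\ell\sim\ell$ at $0$. We also assume
$$\delta:=\frac d{\alpha c}\in(0,1),\qquad\text{and put }\ \beta:=1-\delta .$$
Let $b_n\to\infty$ satisfy $b_n^\alpha\sim n\,\ell(1/b_n)$.

The limit process $Z$ is the self-similar continuous-state branching process with immigration [KW]. It is the càdlàg Feller process on $[0,\infty)$ whose laws $\mathbf P_z$ and semigroup $(Q_t)$ are determined by
$$\mathbf E_z\big[e^{-\lambda Z(t)}\big]=(1+\alpha c\lambda^\alpha t)^{-\delta}\exp\Big(-\frac{\lambda z}{(1+\alpha c\lambda^\alpha t)^{1/\alpha}}\Big).\tag{2}$$

We use the standard definition of Markov local time [BG, §V.3]. A *local time of $Z$ at $0$* is a continuous nondecreasing additive functional $L$ with support $\{0\}$. The support is the set of $z$ such that $\mathbf P_z(\tau=0)=1$, where $\tau=\inf\{t:L(t)>0\}$. A local time at $0$ is unique up to a positive constant factor [BG, Theorem V.3.13].

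Let $D$ be the space of càdlàg paths $[0,\infty)\to[0,\infty)$ with the Skorokhod $J_1$ topology. Put $u_n=\mathbb P_0(X_n=0)$ and
$$Z_n(t)=\frac{X_{\lfloor nt\rfloor}}{b_n},\qquad L_n(t)=\frac{\#\{0\le j\le nt:\ X_j=0\}}{n\,u_n}.$$
Note that $L_n$ is a function of the path $Z_n$.

**Theorem.**

**(a)** *The sequence $(nu_n)$ is regularly varying with index $\beta=1-\delta$.*

**(b)** *The process $Z$ has a local time $L$ at $0$ with $\mathbf E_0L(t)=t^\beta/\beta$.*

**(c)** *Suppose that the chain defining $(Z_n,L_n)$ starts from $x_n$, where $x_n/b_n\to z\in[0,\infty)$, and that $Z$ starts from $z$. Then*
$$(Z_n,L_n)\Rightarrow(Z,L)\quad\text{in }D\times D .$$

**(d)** *In the setting of (c), on any probability space on which $Z_n\to Z$ in probability in $D$,*
$$\mathbb E\sup_{t\le T}|L_n(t)-L(t)|^2\to0\qquad\text{for every }T>0 .$$

Parts (a) and (c), with $x_n=0$, are the main theorem of Mijatović, Povar and Uribe Bravo [MPU, Theorem 1]. That theorem is stated for an arbitrary normalisation $L'$ of the local time, with scaling sequence $c_n=\kappa nu_n$ for some unspecified $\kappa>0$. By uniqueness, $L'=L/\kappa$ with
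$$\kappa=\frac1{(1-\delta)\,\mathbf E_0L'(1)},$$
so their statement holds with this $\kappa$.

### Previous work

The convergence $Z_n\Rightarrow Z$ is due to Kawazu and Watanabe [KW] for finite-dimensional distributions; see Li [Li] for the functional version. Mijatović and Uribe Bravo [MU] gave a general criterion for convergence of local times. It requires the endpoints of the excursion straddling each fixed time to converge in probability. They verified it for geometric offspring and immigration laws.

The only proof I know under (SL) is that of [MPU], which verifies the same criterion. It uses:

- a pathwise analysis of first and last passage times at small positive levels;
- Tauberian estimates for return times and a local arcsine law;
- convergence of hitting times from varying starting points;
- a new Yaglom limit theorem;
- the description of the zero set of $Z$ in [FU], and an excursion-theoretic computation of the law of $Z(t)$ given its last zero.

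### What is new

The main contribution is the proof, which uses neither the criterion of [MU] nor any item in this list. It rests on two short lemmas, and it proves $Z_n\Rightarrow Z$ and the existence of $L$ along the way. The general starting points, the value of $\kappa$, and the $L^2$ convergence in (d) go beyond the statement in [MPU] and take no extra work. The Yaglom theorem of [MPU], which is of independent interest, is not reproved here.

Several ingredients are classical. Constructing additive functionals as $L^2$ limits of time integrals goes back to the theory of $W$-functionals [Dy, Chapter 6]. Kartashov and Kulik [KK] extended that theory to sequences of chains that admit a suitable Markovian coupling with the limit. We need no such coupling, because our estimate compares two functionals of the *same* chain. The martingale in Lemma 2 is the usual one attached to a Poisson equation. The asymptotics in Lemma 1 come from Slack's estimate [Sl, Lemma 2] and also appear in [MPU]; we prove them in full.

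### Textbook results used

Besides Doob's $L^2$ inequality, Skorokhod's representation theorem and the Stone–Weierstrass theorem, we use the following two facts.

**Karamata's theorems** [BGT, Theorems 1.5.2 and 1.5.11]. Let $R$ be positive and continuous on $(0,1]$ and regularly varying at $0$ with index $\alpha>0$. As $y\to0$, we have $R(\lambda y)/R(y)\to\lambda^\alpha$ locally uniformly in $\lambda>0$, and
$$\int_y^1\frac{\mathrm dv}{vR(v)}\sim\frac1{\alpha R(y)}.$$
If a positive sequence $(v_k)$ is regularly varying with index $-\delta>-1$, then $\sum_{j<k}v_j\sim kv_k/(1-\delta)$.

**Convergence of chains to a Feller process** [EK, Theorem 4.2.12]. Let $P$ be the transition operator of $X$. Suppose that for all $t\ge0$ and $\varphi\in C_0[0,\infty)$,
$$\sup_{x\in\mathbb N}\Big|P^{\lfloor nt\rfloor}\big[\varphi(\cdot/b_n)\big](x)-Q_t\varphi(x/b_n)\Big|\to0 .\tag{3}$$
Then $Z_n\Rightarrow Z$ in $D$ whenever $Z_n(0)\Rightarrow Z(0)$.

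## 2. Two lemmas

For $k,x\in\mathbb N$, $t>0$ and $z\ge0$, define
$$\pi_k(x)=\mathbb P_x(X_k=0),\qquad U_k=\sum_{j<k}u_j,\qquad p_t(z)=t^{-\delta}\exp\big(-z(\alpha ct)^{-1/\alpha}\big).$$
Thus $\pi_0=\mathbf 1_{\{0\}}$ and $P\pi_k=\pi_{k+1}$. Let $q_0=1$ and $q_{k+1}=1-f(1-q_k)$. By (1) and induction, with the convention $0^0=1$,
$$\pi_k(x)=u_k(1-q_k)^x,\qquad u_{k+1}=u_k\,g(1-q_k).\tag{4}$$
In particular $0\le\pi_k\le u_k$. Also $u_k>0$, because $g(0)>0$.

**Lemma 1.** *If $n\to\infty$ and $k/n\to t\in(0,\infty)$, then*
$$\frac{u_k}{u_n}\to t^{-\delta},\qquad \frac{U_k}{nu_n}\to\frac{t^\beta}\beta,\qquad \sup_{x\in\mathbb N}\Big|\frac{\pi_k(x)}{u_n}-p_t\Big(\frac x{b_n}\Big)\Big|\to0 .$$

*Proof.* For $y\in(0,1]$ let $R(y)=\big(f(1-y)-1+y\big)/y$, so that $R(y)=cy^\alpha\ell(y)$ for $y<1$. This function is continuous and positive, tends to $0$ at $0$, and is nondecreasing because $f$ is convex. Since $f$ is not constant, all $q_j$ are positive. They satisfy
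$$q_j-q_{j+1}=q_jR(q_j).$$
Hence $q_j\downarrow0$ and $q_{j+1}/q_j\to1$. The interval $[q_{j+1},q_j]$ has length $q_jR(q_j)$, and $yR(y)\sim q_jR(q_j)$ uniformly on it. So the integral of $1/(yR(y))$ over this interval tends to $1$. Summing over $j<k$ and applying Karamata's theorem gives Slack's estimate
$$k\sim\int_{q_k}^1\frac{\mathrm dy}{yR(y)}\sim\frac1{\alpha R(q_k)} .\tag{5}$$

By (4), (SL) and (5),
$$\log\frac{u_{j+1}}{u_j}=\log g(1-q_j)\sim-\frac dc\,R(q_j)\sim-\frac\delta j .$$
Summing over $j$ between $n$ and $k$ gives the first limit. Thus $(u_n)$ is regularly varying with index $-\delta$. Karamata's theorem gives $U_k\sim ku_k/\beta$, and the second limit follows.

The choice of $b_n$ gives $R(\lambda/b_n)\sim c\lambda^\alpha/n$ for each $\lambda>0$. With (5), this yields
$$\frac{R(q_k)}{R(\lambda/b_n)}\to\frac1{\alpha ct\lambda^\alpha}.$$
Let $\lambda_*=(\alpha ct)^{-1/\alpha}$. The limit above is less than $1$ if $\lambda>\lambda_*$ and greater than $1$ if $\lambda<\lambda_*$. Since $R$ is nondecreasing, $b_nq_k\to\lambda_*$. Therefore $\lambda_n:=-b_n\log(1-q_k)\to\lambda_*$ as well. By (4),
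$$\frac{\pi_k(x)}{u_n}=\frac{u_k}{u_n}\,e^{-\lambda_nx/b_n}.$$
As $\lambda_*>0$, we have $e^{-\lambda_nz}\to e^{-\lambda_*z}$ uniformly in $z\ge0$. This gives the third limit. ∎

The next lemma is the key step. It bounds the cost of replacing $\pi_0=\mathbf 1_{\{0\}}$ by $\pi_m$ when counting zeros.

**Lemma 2.** *Let $1\le m\le N$ and $S_k=\sum_{j<k}\big(\pi_0(X_j)-\pi_m(X_j)\big)$. For every $x\in\mathbb N$,*
$$\Big(\mathbb E_x\max_{k\le N}S_k^2\Big)^{1/2}\le5\sqrt{U_mU_N}.$$

*Proof.* Let $h=\pi_0+\dots+\pi_{m-1}$. Then $0\le h\le U_m$ and $h-Ph=\pi_0-\pi_m$. Hence
$$S_k=h(X_0)-h(X_k)+M_k,\qquad M_k:=\sum_{j<k}\big(h(X_{j+1})-Ph(X_j)\big),$$
and $M$ is a martingale. Moreover,
$$h^2-(Ph)^2=(h+Ph)(\pi_0-\pi_m)\le2U_m\pi_0 .$$
Using the orthogonality of martingale increments, and then $\mathbb E_x\pi_0(X_j)=\pi_j(x)\le u_j$, we get
$$\begin{aligned}\mathbb E_xM_N^2&=\sum_{j<N}\mathbb E_x\big[h^2(X_{j+1})-(Ph)^2(X_j)\big]\\&=\mathbb E_xh^2(X_N)-h^2(x)+\sum_{j<N}\mathbb E_x\big[h^2(X_j)-(Ph)^2(X_j)\big]\\&\le U_m^2+2U_mU_N\ \le\ 3U_mU_N .\end{aligned}$$
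Since $|S_k|\le U_m+|M_k|$, Doob's inequality bounds the $L^2$ norm of $\max_{k\le N}|S_k|$ by $U_m+2\sqrt{3U_mU_N}\le5\sqrt{U_mU_N}$. ∎

## 3. Proof of the theorem

Part (a) follows from the first limit in Lemma 1. Fix $z\ge0$ and starting points $x_n$ with $x_n/b_n\to z$.

### Step 1. The processes converge

Taking $\lambda=(\alpha c\varepsilon)^{-1/\alpha}$ in (2) shows that $Q_tp_\varepsilon=p_{t+\varepsilon}$ for $t\ge0$ and $\varepsilon>0$. The discrete counterpart is $P^k\pi_m=\pi_{k+m}$.

Take $k=\lfloor nt\rfloor$ and $m=\lfloor n\varepsilon\rfloor$. Since $P$ is a contraction in the supremum norm, the supremum in (3) for $\varphi=p_\varepsilon$ is at most
$$\big\|p_\varepsilon(\cdot/b_n)-\pi_m/u_n\big\|_\infty+\big\|\pi_{k+m}/u_n-p_{t+\varepsilon}(\cdot/b_n)\big\|_\infty .$$
This tends to $0$ by Lemma 1. Up to constant factors, the functions $p_\varepsilon$ are all the decaying exponentials, so their span is dense in $C_0[0,\infty)$. As $P$ and $Q_t$ are contractions, (3) holds for every $\varphi\in C_0[0,\infty)$. Hence $Z_n\Rightarrow Z$.

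From now on we work on any probability space on which $Z_n\to Z$ in probability. Skorokhod's representation theorem provides one.

### Step 2. $L_n$ is close to a continuous functional of $Z_n$

For a path $w\in D$ and a process $Y$, write
$$A^\varepsilon_t(w)=\int_0^tp_\varepsilon(w(s))\,\mathrm ds,\qquad \|Y\|_T=\Big(\mathbb E\sup_{t\le T}|Y(t)|^2\Big)^{1/2}.$$
Fix $0<\varepsilon\le T$, and let $m=\lfloor n\varepsilon\rfloor$ and $N=\lfloor nT\rfloor+1$. With $S$ as in Lemma 2,
$$L_n(t)=\frac{S_{\lfloor nt\rfloor+1}}{nu_n}+\frac1n\sum_{0\le j\le nt}\frac{\pi_m(X_j)}{u_n}.$$
For $t\le T$, the last term differs from $A_t^\varepsilon(Z_n)$ by at most
$$(T+1)\,\big\|\pi_m/u_n-p_\varepsilon(\cdot/b_n)\big\|_\infty+\varepsilon^{-\delta}/n .$$
This bound is deterministic and tends to $0$ by Lemma 1. Lemma 2 and the second limit in Lemma 1 now give
$$\limsup_n\|L_n-A^\varepsilon(Z_n)\|_T\le\lim_n\frac{5\sqrt{U_mU_N}}{nu_n}=\frac5\beta(\varepsilon T)^{\beta/2}=:r(\varepsilon).$$

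If $w_n\to w$ in $D$, then $w_n(s)\to w(s)$ for almost every $s$. Since $p_\varepsilon$ is bounded and continuous, it follows that $A^\varepsilon(w_n)\to A^\varepsilon(w)$ uniformly on $[0,T]$. By bounded convergence, $\|A^\varepsilon(Z_n)-A^\varepsilon(Z)\|_T\to0$. Therefore
$$\limsup_n\|L_n-A^\varepsilon(Z)\|_T\le r(\varepsilon).\tag{6}$$

### Step 3. Let $\varepsilon\to0$

By (6) and the triangle inequality,
$$\|A^\varepsilon(Z)-A^\eta(Z)\|_T\le r(\varepsilon)+r(\eta)\qquad(0<\varepsilon,\eta\le T).\tag{7}$$
Let $G$ be the Borel set of paths $w\in D$ for which $A^{2^{-i}}(w)$ converges locally uniformly as $i\to\infty$. Define the functional $L$ to be this limit on $G$, and $0$ off $G$. The definition does not depend on $z$.

For every $T$ we have $\sum_ir(2^{-i})<\infty$, so (7) shows that $Z\in G$ almost surely. This holds under every $\mathbf P_z$, since $z$ was arbitrary. We also write $L$ for the functional evaluated at $Z$. Letting $\eta=2^{-i}\to0$ in (7), Fatou's lemma gives
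$$\|A^\varepsilon(Z)-L\|_T\le r(\varepsilon).$$
Together with (6), this gives $\limsup_n\|L_n-L\|_T\le2r(\varepsilon)$. Letting $\varepsilon\to0$, we obtain
$$\|L_n-L\|_T\to0\qquad\text{for every }T.\tag{8}$$
Locally uniform convergence implies convergence in $D$. So $(Z_n,L_n)\to(Z,L)$ in probability in $D\times D$. Parts (c) and (d) follow once we show that this $L$ is the local time described in (b).

### Step 4. $L$ is the local time at $0$

Taking $x_n=0$ in (8) and using Lemma 1,
$$\mathbf E_0L(t)=\lim_n\frac{U_{\lfloor nt\rfloor+1}}{nu_n}=\frac{t^\beta}\beta\qquad(t>0).\tag{9}$$

As an almost sure locally uniform limit of the processes $A^{2^{-i}}(Z)$, the process $L$ is continuous, nondecreasing, zero at time $0$, and adapted to the usual augmented filtration of $Z$. Let $\theta_t$ be the time shift on $D$. The identity $A^\varepsilon_{t+s}=A^\varepsilon_t+A^\varepsilon_s\circ\theta_t$ shows that $\theta_tG\subset G$ and that, on $G$,
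$$L(t+s)=L(t)+L(s)\circ\theta_t\qquad\text{for all }s,t\ge0 .$$
So $L$ is a continuous additive functional.

It remains to find its support. If $Z(t)>0$, then by right continuity $Z\ge a$ on $[t,t+s]$ for some $a,s>0$. Since $p_\varepsilon\to0$ uniformly on $[a,\infty)$ as $\varepsilon\to0$, we obtain the pathwise implication
$$Z(t)>0\ \Longrightarrow\ L\text{ is constant on }[t,t+s]\text{ for some }s>0.\tag{10}$$
Let $\tau=\inf\{t:L(t)>0\}$. By (10) at $t=0$, we have $\mathbf P_z(\tau=0)=0$ for every $z>0$.

On $\{\tau<\infty\}$ we have $L(\tau)=0<L(\tau+s)$ for all $s>0$. On this event, therefore, $Z(\tau)=0$ by (10), and $\tau\circ\theta_\tau=0$ by additivity. The strong Markov property at $\tau$ gives
$$\mathbf P_0(\tau<\infty)=\mathbf P_0(\tau<\infty)\,\mathbf P_0(\tau=0).$$
By (9), $\mathbf P_0(\tau<\infty)>0$, so $\mathbf P_0(\tau=0)=1$. The support of $L$ is thus exactly $\{0\}$. This proves (b) and completes the proof of the theorem. ∎
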